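\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Convexity and strong local reflexivity]{Convexity and the strong
local reflexivity of von Neumann algebra preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Effros, Junge and Ruan that the
predual $R_*$ of every von Neumann algebra $R$ is a strongly locally
reflexive operator space. The Kaplansky density theorem and Mazur's theorem
are applied to two embeddings of $R^*$ in the second dual of a
$C^*$-algebra. One application bounds the local reflexivity mapping, and the
other bounds its inverse. No mapping ideals, factorization theorems or
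perturbation lemmas are needed.
\end{abstract}

\maketitle

\section{Introduction}

The second dual of a Banach space is often far larger than the space itself,
but it has the same finite-dimensional geometry. This is the principle of
local reflexivity of Lindenstrauss and Rosenthal \cite{LR}, which was
sharpened by Johnson, Rosenthal and Zippin \cite{JRZ}. It allows one to solve
a problem in the second dual, where compactness is available, and then to
bring the solution back. Several short proofs of the principle are now known
(see, e.g., \cite{De} and \cite{MA}).

For operator spaces the principle becomes a property that a given space may
or may not have. An operator space $V$ is \emph{locally reflexive} if each
complete contraction from a finite-dimensional operator space into $V^{**}$
is a point-weak$^*$ limit of complete contractions into $V$. Effros and
Haagerup \cite{EH} found $C^*$-algebras for which this fails. One says that
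$V$ is \emph{strongly locally reflexive} if, for all finite-dimensional
subspaces $F\subseteq V^{**}$ and $N\subseteq V^*$ and all $\varepsilon>0$,
there is a linear isomorphism $\varphi$ of $F$ onto a subspace of $V$ with
\begin{itemize}
\item[(a)] $\|\varphi\|_{cb}<1+\varepsilon$ and
$\|\varphi^{-1}\|_{cb}<1+\varepsilon$,
\item[(b)] $\langle\varphi(v),a\rangle=\langle v,a\rangle$ for $v\in F$ and
$a\in N$,
\item[(c)] $\varphi(v)=v$ for $v\in F\cap V$.
\end{itemize}
Even the compact operators on $\ell^2$ lack this stronger property.

Junge \cite{J} proved that the trace class is locally reflexive. Effros, Junge
and Ruan then showed that the predual of every von Neumann algebra is strongly
locally reflexive \cite[Theorem 6.7]{EJR}, and Dong \cite{Do} extended this to
duals of ternary rings of operators. The proof in \cite{EJR} has two stages.
Local reflexivity is obtained first, by comparing the completely nuclear,
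completely integral and exactly integral norms of a mapping and of its
adjoint. Conditions (a)--(c) are then reached by means of Helly's lemma, a
convexity argument, a bound for projections and a perturbation lemma. The
first stage can also be based on the theorem of Junge and Le Merdy
\cite{JLM}, which factors finite rank mappings between $C^*$-algebras through
matrix algebras. For textbook treatments of local reflexivity of preduals, see
\cite[Chapter 15]{ER2} and \cite[Theorem 18.7]{Pi}.

In this paper we prove the strong form directly. Let $i$ be a complete
isometry of $R^*=(R_*)^{**}$ into a $C^*$-algebra $B$, and let $j$ be its
restriction to $R_*$. Both $i$ and $j^{**}$ map $R^*$ into $B^{**}$, and both
can be approximated by finite rank complete contractions into $B$. The main
observation is that $j^{**}|_F$ can also be approximated, by linear algebra
alone, by mappings that satisfy (b) and (c) exactly. We thus have two convex
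sets of mappings $F\to B$ with a common point-weak$^*$ limit point, and so
their distance is zero. This produces a mapping $\varphi$ that satisfies (b)
and (c) and is close to a complete contraction. The same argument, applied to
$i$, controls $\varphi^{-1}$.

Several of the ingredients are due to others. Lemma \ref{density} is the first
assertion of \cite[Lemma 2.1]{EJR}, and the use of Kaplansky's theorem in this
subject goes back to \cite{J}. We prove the lemma in full, including the part
of the identification $M\overline{\otimes}P=\CB(M_*,P)$ of Effros and Ruan
\cite{ER1} on which it rests. A transposed form of $j^{**}$ occurs in the
factorizations of \cite[Lemmas 5.1 and 5.2]{EJR}, and the identity
(\ref{same}) that we use for the inverse is taken from the proof of
\cite[Theorem 6.6]{EJR}. Convexity is a familiar tool in proofs of local
reflexivity (see \cite{MA} and \cite[Lemma 3.12]{AR}). Our contribution is the
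direct comparison of the two convex sets. It replaces the whole of the first
stage, and it leaves nothing to be corrected in the second.

The approximation and convexity lemmas are proved in Section 2, and the main
theorem (Theorem \ref{main}) in Section 3.

We use the standard duality of operator spaces, for which
$M_m(V^*)=\CB(V,M_m)$ (see \cite{Bl} and \cite[Chapter 1]{BLM}). Adjoints of
complete contractions are complete contractions. The predual $R_*$ is an
operator subspace of $R^*$, and $(R_*)^*=R$ completely isometrically. If a
$C^*$-algebra $B$ is in its universal representation, then the vector
functionals span $B^*$, and $B^{**}$ is completely isometrically identified
with $B''$. We write $\varphi_m$ for the entrywise extension of a mapping
$\varphi$ to $m\times m$ matrices. The symbol $\otimes$ denotes the algebraic
tensor product of algebras, which we equip with the spatial norm. Inner
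products $(\cdot\,|\,\cdot)$ are linear in the first variable.

Beyond these conventions we need three classical theorems.
\begin{itemize}
\item \emph{The Kaplansky density theorem} \cite[Theorem II.4.8]{Ta}. The unit
ball of a unital $^*$-algebra $D$ of operators is weak operator dense in the
unit ball of $D''$.
\item \emph{The commutation theorem} \cite[Theorem IV.5.9]{Ta}. If $M$ and $P$
are von Neumann algebras on $H$ and $K$, then any bounded operator on
$H\otimes K$ that commutes with $M'\otimes1$ and $1\otimes P'$ lies in
$M\overline{\otimes}P=(M\otimes P)''$.
\item \emph{Mazur's theorem}. A convex subset of a Banach space has the same
weak and norm closures.
\end{itemize}

\section{Slice mappings and convexity}

Let $A$ and $B$ be unital $C^*$-algebras. A tensor
$z=\sum_k a_k\otimes b_k\in A\otimes B$ determines the slice mapping
\[
t_z:A^*\to B,\qquad t_z(f)=\sum_k f(a_k)\,b_k .
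\]
We let $\cS=\cS(A,B)$ be the convex set of all $t_z$ with $\|z\|\le1$. These
mappings are complete contractions. Indeed, if $u\in M_m(A^*)=\CB(A,M_m)$,
then $(t_z)_m(u)=(u\otimes\id)(z)$, which has norm at most
$\|u\|_{cb}\|z\|$.

\begin{lemma}\label{density}
Every complete contraction $T:A^*\to B^{**}$ lies in the point-weak$^*$
closure of $\cS$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ act on $H$ and $K$ in their universal representations, so that
$T$ takes its values in $B''$. For $\xi,\xi'\in H$, define
$\omega_{\xi,\xi'}\in A^*$ by $\omega_{\xi,\xi'}(a)=(a\xi\,|\,\xi')$. We claim
that there is a contraction $y$ on $H\otimes K$ such that
\begin{equation}\label{y}
\bigl(y(\xi\otimes\eta)\,\big|\,\xi'\otimes\eta'\bigr)
=\bigl(T(\omega_{\xi,\xi'})\eta\,\big|\,\eta'\bigr)
\qquad(\xi,\xi'\in H,\ \eta,\eta'\in K).
\end{equation}
The right side defines a sesquilinear form on the algebraic tensor product of
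$H$ and $K$. Any two vectors in that space can be written as
$\zeta=\sum_q\xi_q\otimes\eta_q$ and $\zeta'=\sum_p\xi_p\otimes\eta'_p$ with
$\xi_1,\dots,\xi_m$ orthonormal. As a mapping $A\to M_m$, the matrix
$[\omega_{\xi_q,\xi_p}]_{p,q}$ is compression to the span of these vectors, so
it has norm at most one in $M_m(A^*)$. Hence
$[T(\omega_{\xi_q,\xi_p})]_{p,q}$ is a contraction on $K^m$, and
\[
\Bigl|\sum_{p,q}\bigl(T(\omega_{\xi_q,\xi_p})\eta_q\,\big|\,\eta'_p\bigr)\Bigr|
\le\|\zeta\|\,\|\zeta'\| .
\]
This proves the claim.

For $c\in A'$ we have $\omega_{c\xi,\xi'}=\omega_{\xi,c^*\xi'}$, so (\ref{y})
shows that $y$ commutes with $c\otimes1$. It commutes with $1\otimes B'$
because $T$ takes its values in $B''$. By the commutation theorem,
$y\in A''\overline{\otimes}B''=(A\otimes B)''$. Kaplansky's theorem now gives
a net of contractions $z_\lambda\in A\otimes B$ converging to $y$ in the weak
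operator topology. Thus
\[
\bigl(t_{z_\lambda}(\omega_{\xi,\xi'})\eta\,\big|\,\eta'\bigr)
=\bigl(z_\lambda(\xi\otimes\eta)\,\big|\,\xi'\otimes\eta'\bigr)
\longrightarrow\bigl(T(\omega_{\xi,\xi'})\eta\,\big|\,\eta'\bigr).
\]
Since the vector functionals span $A^*$ and $B^*$, the net $t_{z_\lambda}$
converges to $T$ in the point-weak$^*$ topology.
\end{proof}

\begin{lemma}\label{convex}
Let $T:A^*\to B^{**}$ be a complete contraction and let $F\subseteq A^*$ be a
finite-dimensional subspace. Suppose that $\cC$ is a convex set of linear
mappings $F\to B$ whose point-weak$^*$ closure contains $T|_F$. Then for each
$\delta>0$ there exist $\psi\in\cC$ and $s\in\cS$ such that
\[
\|\psi-s|_F\|_{cb}<\delta .
\]
\end{lemma}

\begin{proof}
Fix a basis $v_1,\dots,v_n$ of $F$, with dual basis $v_1^*,\dots,v_n^*$, and
consider the convex set
\[
D=\bigl\{\bigl(\psi(v_k)-s(v_k)\bigr)_{k=1}^n:\ \psi\in\cC,\ s\in\cS\bigr\}
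\subseteq B^n .
\]
Given finitely many $g\in B^*$, the hypothesis and Lemma \ref{density} allow
us to choose $\psi$ and $s$ so that both $g(\psi(v_k))$ and $g(s(v_k))$ are as
close as we wish to $\langle T(v_k),g\rangle$, for all these $g$ and all $k$.
Hence $0$ lies in the weak closure of $D$, and by Mazur's theorem it lies in
the norm closure. The norm and the completely bounded norm of a rank one
mapping are equal, so
\[
\|\psi-s|_F\|_{cb}\le\sum_{k=1}^n\|v_k^*\|\,\|\psi(v_k)-s(v_k)\| ,
\]
and the right side can be made less than $\delta$.
\end{proof}

\section{Strong local reflexivity of preduals}

We shall apply Lemma \ref{convex} twice with $A=R$. Here $R$ is regarded
simply as a $C^*$-algebra, so that slice mappings are defined on all of
$R^*$.

\begin{theorem}\label{main}
The predual $R_*$ of an arbitrary von Neumann algebra $R$ is strongly locally
reflexive.
\end{theorem}

\begin{proof}
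Let $F\subseteq R^*$ and $N\subseteq R$ be finite-dimensional subspaces, and
let $\varepsilon>0$. Choose $0<\delta<1$ with
$(1-\delta)^{-1}<1+\varepsilon$. Fix a complete isometry $i$ of $R^*$ into a
unital $C^*$-algebra $B$, and put $j=i|_{R_*}$.

We first apply Lemma \ref{convex} to $T=i:R^*\to B\subseteq B^{**}$ and the
singleton $\cC=\{i|_F\}$. We obtain a complete contraction $t:R^*\to B$ of the
form $t(f)=\sum_{k=1}^r f(a_k)b_k$, with $a_k\in R$ and $b_k\in B$, such that
\begin{equation}\label{close}
\|(i-t)|_F\|_{cb}<\delta .
\end{equation}
Enlarging $N$, we may assume that it contains $a_1,\dots,a_r$.

Next let $\cC$ be the convex set of all mappings $j\circ\varphi$, where
$\varphi:F\to R_*$ is linear and satisfies (b) and (c). We claim that
$j^{**}|_F$ lies in the point-weak$^*$ closure of $\cC$. Given a finite set
$G\subseteq B^*$, let $L\subseteq R$ be the span of $N$ and $j^*(G)$. Since $L$
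is finite-dimensional and $R_*$ separates its points, every element of $R^*$
agrees on $L$ with an element of $R_*$. Extend a basis of $F\cap R_*$ to a
basis of $F$. Let $\varphi$ fix the basis vectors in $R_*$, and let it send
each of the others to an element of $R_*$ with the same restriction to $L$.
Then $\varphi$ satisfies (b) and (c), and
\[
\langle j(\varphi(v)),g\rangle=\langle\varphi(v),j^*(g)\rangle
=\langle v,j^*(g)\rangle=\langle j^{**}(v),g\rangle
\qquad(v\in F,\ g\in G).
\]
This proves the claim. We may therefore apply Lemma \ref{convex} to the
complete contraction $T=j^{**}:R^*\to B^{**}$. It provides a mapping
$\varphi:F\to R_*$ satisfying (b) and (c), and a complete contraction $s$,
with $\|j\circ\varphi-s|_F\|_{cb}<\delta$. As $j$ is a complete isometry,
\[
\|\varphi\|_{cb}=\|j\circ\varphi\|_{cb}<1+\delta<1+\varepsilon .
\]

Finally, since each $a_k$ belongs to $N$, condition (b) gives
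\begin{equation}\label{same}
t\circ\varphi=t|_F .
\end{equation}
For any $m$ and any $x\in M_m(F)$, it follows from (\ref{close}) and
(\ref{same}) that
\[
(1-\delta)\|x\|\le\|t_m(x)\|=\|t_m(\varphi_m(x))\|\le\|\varphi_m(x)\| .
\]
Thus $\varphi$ is one-to-one and
$\|\varphi^{-1}\|_{cb}\le(1-\delta)^{-1}<1+\varepsilon$, which completes the
proof of (a).
\end{proof}

The weak form of the principle, which was not used above, is now a
consequence.

\begin{corollary}
The predual of a von Neumann algebra is locally reflexive. The dual of a
$C^*$-algebra is both locally reflexive and strongly locally reflexive.
\end{corollary}

\begin{proof}
Let $u:E\to R^*$ be a complete contraction with $E$ finite-dimensional, and
let $\varphi_{N,\varepsilon}$ be given by Theorem \ref{main} for $F=u(E)$. By
(a) and (b), the mappings
$(1+\varepsilon)^{-1}\varphi_{N,\varepsilon}\circ u$ are complete contractions
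into $R_*$ that converge to $u$ in the point-weak$^*$ topology as $N$
increases and $\varepsilon\to0$. For a $C^*$-algebra $A$, take $R=A^{**}$.
\end{proof}

\end{document}
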